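\documentclass[11pt, a4paper]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\sX}{{\sf X}}
\title{On the Jackson--Thomassen Orientation Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
As a vertex counterpart of the Nash-Williams orientation theorem, Jackson--Thomassen~(1989) conjectured that every $2k$-connected graph has a $k$-connected orientation.
We prove that connectivity $2k+O(\sqrt{k\log n}+\log n)$ suffices for graphs on $n$ vertices.
Thus the conjecture is asymptotically true whenever $k/\log n\to \infty$, and a uniformly random orientation already achieves the bound.
The key is an extension of Karger's cut counting theorem to cuts made of both vertices and edges.
It also yields the vertex-connectivity version of Karger's sampling theorem, with the optimal leading constant.
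\end{abstract}

\section{Introduction}
Robbins' theorem~\cite{Robbins1939} says that the graphs having a strongly connected orientation are exactly the $2$-edge-connected ones.
Nash-Williams extended it to higher edge-connectivity.
\begin{Thm}[Nash-Williams~\cite{NW1960}]
\label{ThmNW}
A graph has a $k$-arc-connected orientation if and only if it is $2k$-edge-connected.
\end{Thm}
The subject of this paper is the vertex-connectivity version of Theorem~\ref{ThmNW}.
A graph (resp.\ a directed graph) is \emph{$k$-connected} if it has more than $k$ vertices and stays connected (resp.\ strongly connected) after any set of fewer than $k$ vertices is deleted.
Jackson and Thomassen posed the following~\cite[Conjecture~11]{Thomassen1989}.

\medskip
\noindent \textbf{The Jackson--Thomassen Conjecture}.
Every $2k$-connected graph has a $k$-connected orientation.

\medskip
The number $2k$ cannot be lowered, since each vertex needs $k$ entering and $k$ leaving arcs.
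The conjecture is known for $k\leq 2$~\cite{Robbins1939,Thomassen2015}.
For larger $k$, it was only recently that Garamv\"olgyi--Jord\'an--Kir\'aly--Vill\'anyi showed that some finite connectivity is enough.
\begin{Thm}[Garamv\"olgyi--Jord\'an--Kir\'aly--Vill\'anyi~\cite{GJKV2025}]
Every $320k^2$-connected graph has a $k$-connected orientation.
\end{Thm}
Bai--Bang-Jensen--Yan~\cite{BBY2026} lowered the bound to $(8+o(1))k^2$.
Bang-Jensen--Wei~\cite{BW2026} used random orientations to obtain sharp degree conditions for dense graphs and directed graphs, where the degrees are about half the number of vertices.

In this paper we show that the conjectured constant $2$ is correct as soon as $k$ grows faster than the logarithm of the number $n$ of vertices.
Specifically, \emph{every $(2k+O(\sqrt{k\log n}+\log n))$-connected graph has a $k$-connected orientation} (Theorem~\ref{ThmOrientation}).
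No assumption on degrees or density is made, and the orientation is obtained by tossing a fair coin for each edge.
We do not settle the exact conjecture, and for $k=O(\log n)$ our bound is $O(\log n)$.

The result follows from a theorem on random subgraphs, whose model is the following.
\begin{Thm}[Karger~\cite{Karger1999}]
\label{ThmKarger}
Keep each edge of a $K$-edge-connected graph on $n$ vertices independently with probability $p$.
Then, with high probability, the resulting graph has edge-connectivity at least $pK-O(\sqrt{pK\log n})$.
\end{Thm}
For $K$-connected graphs, Censor-Hillel--Ghaffari--Giakkoupis--Haeupler--Kuhn~\cite{CGGHK2017} proved that the vertex-connectivity of the sample is $\Omega(pK)$ when $pK$ is at least a large multiple of $\log n$.
We show that Theorem~\ref{ThmKarger} holds verbatim for vertex-connectivity (Theorem~\ref{ThmSampling}).
Our method also applies to mixed graphs with a well-connected undirected part (Theorem~\ref{ThmMixed}).
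Finally, it determines the largest connectivity of an orientation of a given graph within a factor of $3/2+o(1)$, provided that this value grows faster than $\log n$ (Theorem~\ref{ThmWeak}).

\section{Orienting mixed graphs and covering bi-set functions}
Graphs are finite and loopless, and parallel edges are allowed.
A \emph{mixed graph} $F=(V; E, A)$ has a set $E$ of undirected edges and a set $A$ of arcs.
Throughout, $n:=|V|\geq 2$.
Let $\overleftrightarrow{F}$ be the directed graph in which each edge of $E$ is replaced with two opposite arcs.
We call $F$ \emph{$k$-connected} if $\overleftrightarrow{F}$ is $k$-connected.
An undirected graph is regarded as a mixed graph with $A=\emptyset$.

A \emph{bi-set} is a pair $\sX=(\sX_O, \sX_I)$ with $\sX_I\subseteq \sX_O\subseteq V$.
Its \emph{wall} is $w(\sX):=\sX_O\setminus \sX_I$, and its two \emph{sides} are $\sX_I$ and $V\setminus \sX_O$.
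It is \emph{nontrivial} if both sides are nonempty.
Let $d(\sX)$ be the number of edges of $E$ joining the two sides.
For a directed graph $D$ on $V$, let $\rho_D(\sX)$ be the number of arcs from $V\setminus \sX_O$ to $\sX_I$.
If $n>k$, then $D$ fails to be $k$-connected exactly when
\begin{equation}
|w(\sX)|<k\quad \mbox{and}\quad \rho_D(\sX)=0\quad \mbox{for some nontrivial bi-set }\sX. \label{EqViolation}
\end{equation}

Equivalently, a $k$-connected orientation is one with $\rho_D(\sX)\geq k-|w(\sX)|$ for all nontrivial $\sX$, that is, one that \emph{covers} a supermodular bi-set function.
A graph with $n>k$ is called \emph{weakly $2k$-connected} if
\[
d(\sX)+2|w(\sX)|\geq 2k
\]
holds for every nontrivial $\sX$.
This condition is clearly necessary, and Frank~\cite{Frank1995} conjectured that it is sufficient.
Durand de Gevigney~\cite{DdG2020} disproved this for $k\geq 3$, and showed that deciding whether a $k$-connected orientation exists is NP-hard.
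Matsuoka--Tanigawa~\cite{MT2018} found a tractable orientation problem of this type, namely reachability mixed arborescence packing, by replacing its bi-sets with ordinary sets.

We also pass from bi-sets to sets, but in order to count them.
Theorem~\ref{ThmKarger} rests on the fact that a graph has only $n^{O(\alpha)}$ edge cuts within a factor $\alpha$ of the minimum~\cite{KS1996}.
This is false for bi-sets.
For example, join two complete graphs on $K$ vertices by a perfect matching.
Putting one end of each of $k-1$ matching edges into the wall gives $\binom{K}{k-1}2^{k-1}$ bi-sets.
Each of them satisfies~\eqref{EqViolation} in a random orientation with probability $2^{-(K-k+1)}$, so the union bound is useless when $K$ is near $2k$.
However, all these bi-sets come from a single bipartition of $V$.
This suggests the following definition: a set $Y\subseteq V$ \emph{represents} $\sX$ if
\[
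\sX_I\subseteq Y\subseteq \sX_O.
\]
In the next section we show that polynomially many sets always represent all small bi-sets.

We use two standard tail bounds (see, e.g.,~\cite{McDiarmid1998}).
By Bernstein's inequality, a binomial random variable $B$ with parameters $t$ and $p$ satisfies
\begin{equation}
\Pr[B\leq pt-r]\leq \exp\left(-\frac{r^2}{2p(1-p)t+r}\right)\qquad (r>0). \label{EqBernstein}
\end{equation}
If $Z$ is a function of $t$ independent random variables, and changing any one of them changes $Z$ by at most one, then
\begin{equation}
\Pr[Z\leq \mathbb{E}Z-r]\leq \exp(-2r^2/t)\qquad (r>0). \label{EqMcDiarmid}
\end{equation}

\section{Sufficient Conditions and Algorithm}
In Section~\ref{SubsecCounting}, we prove the counting theorem.
In Section~\ref{SubsecSingleCut}, we use it to reduce the connectivity of a random directed graph to an estimate for one fixed cut.
In Section~\ref{SubsecTheorems}, we derive the sampling and orientation theorems.
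We fix the constants
\[
c:=5000\quad \mbox{and}\quad C:=1000c,
\]
and make no attempt to optimize them.

\subsection{Reduction of bi-sets to polynomially many sets}
\label{SubsecCounting}
Let $s\geq 0$ and $m\geq 1$ be integers, and let $G=(V, E)$ be an $(s+m)$-connected graph.
Deleting at most $s$ vertices from $G$ leaves an $m$-connected, and hence $m$-edge-connected, graph.
Thus
\begin{equation}
d(\sX)\geq m\quad \mbox{for every nontrivial }\sX\mbox{ with }|w(\sX)|\leq s. \label{EqAtLeastm}
\end{equation}
Let $t\geq m$ be a real number, and put $\alpha:=(s+t)/m\geq 1$.

We describe a randomized procedure that outputs a subset of $V$.
As in the contraction algorithm of Karger--Stein~\cite{KS1996}, it merges vertices at random, and we bound from below the probability that a fixed cut survives.
Merging in $O(\log n)$ rounds along paths supplied by Menger's theorem is an idea taken from~\cite{CGK2014,CGGHK2017}.
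The difficulty here is that the procedure does not know the wall, and a wall vertex may have arbitrarily many neighbors on both sides.
We deal with this by making all attempts to use the same unverified vertex depend on one common random event.

A \emph{state} is a pair $(\mathcal{P}, T)$ of a partition $\mathcal{P}$ of $V$ into \emph{classes} and a set $T\subseteq V$ such that every class disjoint from $T$ is a singleton.
For each state and each class $P$, we fix a \emph{list} $L_P$ of arcs of $\overleftrightarrow{G}$ leaving $P$ as follows.
\begin{itemize}
\item If $P=\{ u\}$ with $u\notin T$, then $L_P$ consists of $s+m$ arcs from $u$ to distinct neighbors.
\item If there are $a\in T\cap P$ and $b\in T\setminus P$, then fix such a pair and $s+m$ internally disjoint paths from $a$ to $b$. The list $L_P$ consists of one arc leaving $P$ from each path.
\item Otherwise $\emptyset \neq T\subseteq P$, and $L_P:=\emptyset$. This happens for at most one class.
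\end{itemize}
In the second case, a vertex outside $T$ is incident to at most one arc of $L_P$.
The lists are pairwise disjoint, since the tail of an arc determines its class.
The \emph{key} of a listed arc $uv$ is its head $v$ if $v\notin T$, and is the arc itself if $v\in T$.
Arcs in the same list have distinct keys.

A \emph{round} changes the state as follows.
\begin{description}
\item[Step 1] \emph{Mark} each vertex and each listed arc independently with probability $1/(2m)$.
\item[Step 2] Toss an independent fair coin for each listed arc.
Call the arc \emph{active} if its key is marked and its coin shows heads.
\item[Step 3] From each list containing an active arc, \emph{select} the first such arc in some fixed order.
\item[Step 4] Merge the classes that are joined by selected arcs, and add the heads of the selected arcs to $T$.
\end{description}
Every newly formed class contains the head of a selected arc, so the result is again a state.

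We say that a state $(\mathcal{P}, T)$ is \emph{consistent} with a bi-set $\sX$ if $T\cap w(\sX)=\emptyset$ and no class meets both sides of $\sX$.
\begin{Lem}
\label{LemRound}
Let $\sX$ be a bi-set with $|w(\sX)|\leq s$ and $d(\sX)\leq t$.
Suppose that a state is consistent with $\sX$ and has $N\geq 10\alpha$ classes.
Then, with probability at least $2^{-80\alpha}$, the state after one round is consistent with $\sX$ and has at most $(1-1/72)N$ classes.
\end{Lem}
\begin{proof}
Let $S:=w(\sX)$.
Call an arc $uv\in L_P$ \emph{blocked} if $v\in S$, or if $u\in S$ and $P\cap T\neq \emptyset$.
Call it \emph{crossing} if $u$ and $v$ lie on different sides of $\sX$, and \emph{good} if it is neither blocked nor crossing.

First, we show that the new state is consistent if all selected arcs are good.
No vertex of $S$ is added to $T$, because the head of a good arc is outside $S$.
Since $T\cap S=\emptyset$, a class contained in $S$ is a singleton disjoint from $T$.
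No selected arc enters such a class, and at most one leaves it.
Hence it is merely attached to another class, and never connects two classes.
Each of the remaining classes meets exactly one side of $\sX$.
A selected arc leaving one of them has both ends outside $S$ and is not crossing, so it joins two classes meeting the same side.
Thus no new class meets both sides.

Next, we count the arcs that are not good.
Since $S\cap T=\emptyset$, each vertex of $S$ blocks at most one arc in any one list.
Hence each nonempty list has at least $m$ arcs that are not blocked.
There are at most $2t$ crossing arcs in total, so at most $4t/m\leq 4\alpha$ lists contain more than $m/2$ of them.
Allowing for one empty list, we see that at least $N-4\alpha-1\geq N/2$ lists contain at least $m/2$ good arcs.

Let $R$ be the set of listed arcs that are not good and whose heads are outside $S$.
A blocked arc of $R$ has its tail in $S$ and lies in the list of a class meeting $T$.
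Each vertex of $S$ is the tail of at most one such arc.
Therefore
\begin{equation}
|R|\leq s+2t\leq 2\alpha m. \label{EqR}
\end{equation}

Now we estimate the probability.
Since $1-q\geq 4^{-q}$ for $0\leq q\leq 1/2$, no vertex of $S$ is marked with probability at least
\[
\left(1-\frac{1}{2m}\right)^s\geq 2^{-s/m}\geq 2^{-\alpha}.
\]
We condition on this event.
Then no arc with head in $S$ is active, and the keys of all other arcs are still marked independently with probability $1/(2m)$.
Let $Z$ be the number of lists containing a good active arc, and let $Z'$ be the number of arcs of $R$ whose keys are marked.
The good arcs of one list are active independently, each with probability $1/(4m)$.
Hence
\[
\mathbb{E}Z\geq \frac{N}{2}\left(1-e^{-1/8}\right)\geq \frac{N}{18}.
\]
As $Z\leq N$, this gives $\Pr[Z\geq N/36]\geq 1/36$.
By~\eqref{EqR} we have $\mathbb{E}Z'\leq \alpha$, and so $\Pr[Z'>72\alpha]\leq 1/72$.
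Thus $Z\geq N/36$ and $Z'\leq 72\alpha$ hold simultaneously with probability at least $1/72$.

This last event does not depend on the coins of the arcs of $R$.
Given that it occurs, the $Z'$ arcs of $R$ with marked keys all get tails with probability at least $2^{-72\alpha}$.
In that case every active arc is good, and so the new state is consistent.
Moreover, each of $Z$ classes is merged with another class, so the number of classes drops by at least $Z/2\geq N/72$.
The total probability is at least $2^{-\alpha}\cdot \frac{1}{72}\cdot 2^{-72\alpha}\geq 2^{-80\alpha}$.
\end{proof}

\begin{Thm}
\label{ThmCounting}
Let $s\geq 0$ and $m\geq 1$ be integers, $t\geq 0$, and $G=(V, E)$ an $(s+m)$-connected graph.
Then there exists a family $\mathcal{Y}\subseteq 2^V$ with
\[
|\mathcal{Y}|\leq n^{c(s+t)/m}
\]
such that every nontrivial bi-set $\sX$ with $|w(\sX)|\leq s$ and $d(\sX)\leq t$ is represented by a member of $\mathcal{Y}$.
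\end{Thm}
\begin{proof}
If $t<m$, then there is no such bi-set by~\eqref{EqAtLeastm}.
So let $t\geq m$.
Start from the partition into singletons with $T=\emptyset$.
Perform rounds until fewer than $10\alpha$ classes remain or $\lceil 72\ln n\rceil$ rounds have been performed.
Then output the union $Y$ of a uniformly random subfamily of the classes.
This procedure does not depend on $\sX$.

Fix $\sX$ as in the statement.
The initial state is consistent with $\sX$, and $\lceil 72\ln n\rceil\leq 74\ln n$.
By Lemma~\ref{LemRound} and $(1-1/72)^{72\ln n}n\leq 1$, the final state is consistent and has fewer than $10\alpha$ classes with probability at least $2^{-80\alpha\cdot 74\ln n}$.
In such a state, the union of the classes meeting $\sX_I$ represents $\sX$.
Hence $Y$ represents $\sX$ with probability at least
\[
2^{-5920\alpha\ln n-10\alpha}\geq n^{-4200\alpha}.
\]

Let $\mathcal{Y}$ consist of the outputs of $\lceil 2n^{4200\alpha+1}\rceil\leq n^{c\alpha}$ independent runs.
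A given $\sX$ is left unrepresented with probability at most $e^{-2n}<3^{-n}$.
Since there are $3^n$ bi-sets, some outcome $\mathcal{Y}$ has the required property.
\end{proof}

\subsection{Reduction to a problem on a single cut}
\label{SubsecSingleCut}
Let $F=(V; E, A)$ be a mixed graph, $k$ a positive integer, and $0<p\leq 1$.
A \emph{$p$-sample} of $F$ is a random spanning subgraph $D$ of $\overleftrightarrow{F}$ with the following properties.
It contains $A$, it contains each arc arising from $E$ with probability $p$, and the choices for distinct edges of $E$ are mutually independent.
The two arcs of one edge may depend on each other in any way.
For example, a uniformly random orientation is a $1/2$-sample.
Keeping both arcs of an edge with probability $p$, and neither otherwise, is the usual edge sampling.

For $Y\subseteq V$, we say that $S\subseteq V$ \emph{guards} $Y$ if every arc of $D$ entering $Y$ has an end in $S$.
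If $\rho_D(\sX)=0$ and $Y$ represents $\sX$, then $w(\sX)$ guards $Y$.
Moreover, $d(\sX)$ is then the number of edges of $E$ between $Y$ and $V\setminus Y$ that have no end in $w(\sX)$.

The first lemma takes care of the bi-sets with large $d(\sX)$.
Its proof uses the usual two-way branching for vertex covers, which avoids a union bound over all choices of $S$.
\begin{Lem}
\label{LemLarge}
Let $Y\subseteq V$ and $t\geq 20k/p$.
With probability at least $1-e^{-pt/20}$, there is no set $S$ with $|S|<k$ that guards $Y$ and is disjoint from at least $t$ of the edges between $Y$ and $V\setminus Y$.
\end{Lem}
\begin{proof}
By rounding up, we may assume that $t$ is an integer.
Call an edge between $Y$ and $V\setminus Y$ a \emph{success} if its arc entering $Y$ belongs to $D$.
For $\sigma\in \{ 0, 1\}^k$, consider the following search.
Start with $Q=\emptyset$, and scan these edges in a fixed order.
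Skip an edge if it has an end in the current $Q$, and \emph{inspect} it otherwise.
When the $i$th success is inspected, add to $Q$ its end in $Y$ if $\sigma_i=1$, and its other end if $\sigma_i=0$.
Stop after $k$ inspected successes, after $t$ inspections, or when no edge is left.

Each inspected edge is a success with probability $p$, independently of the past.
Since $k\leq pt/2$, it follows from~\eqref{EqBernstein} with $r=pt/2$ that, for fixed $\sigma$, the search makes $t$ inspections with fewer than $k$ successes with probability at most $e^{-pt/10}$.

Suppose that a set $S$ as in the statement exists.
Every success has an end in $S$, so for some $\sigma$ the search keeps $Q\subseteq S$.
Each inspected success adds a new vertex to $Q$, and hence there are fewer than $k$ of them.
No edge disjoint from $S$ is skipped, and hence this search makes $t$ inspections.
Therefore $S$ exists with probability at most $2^ke^{-pt/10}\leq e^{-pt/20}$.
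\end{proof}

For $Y\subseteq V$, $a\in V\setminus Y$, and $b\in Y$, let $\mathcal{B}(Y, a, b)$ be the event that some set $S\subseteq V\setminus \{ a, b\}$ with $|S|<k$ guards $Y$.
\begin{Lem}
\label{LemReduction}
Let $m$ be an integer with $pm\geq 160c\ln n$, and suppose that $(V, E)$ is $(k+m)$-connected.
If
\begin{equation}
\Pr[\mathcal{B}(Y, a, b)]\leq \exp\left(-\left(4+\frac{21ck}{pm}\right)\ln n\right) \label{EqLocal}
\end{equation}
holds for all $Y\subseteq V$, $a\in V\setminus Y$, and $b\in Y$, then $D$ is $k$-connected with probability at least $1-1/n$.
\end{Lem}
\begin{proof}
For $j\geq 0$, let $t_j:=2^j\cdot 20k/p$.
Let $\mathcal{Y}_j$ be the family given by Theorem~\ref{ThmCounting} for $(V, E)$ with $s=k$ and $t=t_j$.
These families do not depend on $D$, and they satisfy
\[
|\mathcal{Y}_0|\leq n^{21ck/(pm)}\quad \mbox{and}\quad |\mathcal{Y}_j|\leq n^{2ct_j/m}\leq e^{pt_j/80}.
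\]
Suppose that $D$ is not $k$-connected, and take $\sX$ as in~\eqref{EqViolation}.

First, consider the case $d(\sX)\leq t_0$.
Then some $Y\in \mathcal{Y}_0$ represents $\sX$, and $\mathcal{B}(Y, a, b)$ occurs for any $a\in V\setminus \sX_O$ and $b\in \sX_I$.
By~\eqref{EqLocal} and the union bound over at most $n^2|\mathcal{Y}_0|$ triples, this case has probability at most $n^{-2}$.

Next, consider the case $t_{j-1}<d(\sX)\leq t_j$ with $j\geq 1$.
By~\eqref{EqAtLeastm}, it can occur only when $t_j\geq m$.
Some $Y\in \mathcal{Y}_j$ represents $\sX$.
The wall of $\sX$ guards $Y$ and is disjoint from more than $t_{j-1}=t_j/2$ edges between $Y$ and $V\setminus Y$.
By Lemma~\ref{LemLarge}, this case has probability at most
\[
|\mathcal{Y}_j|\,e^{-pt_j/40}\leq e^{-pt_j/80}.
\]
For the least $j\geq 1$ with $t_j\geq m$, the right side is at most $n^{-2c}$, and it is squared whenever $j$ increases by one.
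Hence the total probability of failure is at most $n^{-2}+2n^{-2c}\leq 1/n$.
\end{proof}

It remains to estimate the probability for one cut.
\begin{Lem}
\label{LemSingleCut}
Suppose that $F$ is $K$-connected and $r:=pK-k>0$.
Then
\[
\Pr[\mathcal{B}(Y, a, b)]\leq \exp\left(-\frac{r^2}{2p(1-p)K+r}\right)
\]
holds for all $Y\subseteq V$, $a\in V\setminus Y$, and $b\in Y$.
\end{Lem}
\begin{proof}
By Menger's theorem, $\overleftrightarrow{F}$ has $K$ internally disjoint paths from $a$ to $b$.
Choose one arc entering $Y$ from each path.
These arcs come from distinct elements of $E\cup A$, so they belong to $D$ independently, each with probability at least $p$.
A vertex other than $a$ and $b$ is incident to at most one of them.
Hence $\mathcal{B}(Y, a, b)$ implies that fewer than $k$ of them belong to $D$, and the claim follows from~\eqref{EqBernstein}.
\end{proof}

\subsection{Sampling and orientation theorems}
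\label{SubsecTheorems}
In what follows, $k$, $K$, $\ell$, and $m$ are positive integers.
Let
\[
\varphi(k):=\sqrt{k\ln n}+\ln n.
\]
If $r\geq 500c\,\varphi(k)$, then $r^2\geq 500ck\ln n$ and $r^2\geq 500cr\ln n$, and hence
\begin{equation}
r^2\geq 250c(k+r)\ln n. \label{EqSlack}
\end{equation}

\begin{Thm}
\label{ThmSampling}
Let $G$ be a $K$-connected graph on $n$ vertices, and $0<p\leq 1$.
If
\[
pK\geq k+\frac{C}{2}\varphi(k),
\]
then every $p$-sample of $G$ is $k$-connected with probability at least $1-1/n$.
In particular, this holds for the graph obtained by keeping each edge independently with probability $p$.
\end{Thm}
\begin{proof}
Let $r:=pK-k\geq 500c\,\varphi(k)$ and $m:=K-k$.
Then $G$ is $(k+m)$-connected, and
\[
160c\ln n\leq r\leq pm\leq k+r.
\]
Since also $(1-p)K\leq m$, we have $2p(1-p)K+r\leq 3pm$.
Thus, by~\eqref{EqSlack},
\[
\frac{r^2}{2p(1-p)K+r}\geq \frac{80c(k+r)}{pm}\ln n\geq \left(4+\frac{21ck}{pm}\right)\ln n.
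\]
Hence~\eqref{EqLocal} holds by Lemma~\ref{LemSingleCut}, and Lemma~\ref{LemReduction} applies.
\end{proof}

Taking $p=1/2$, we obtain our main result.
\begin{Thm}
\label{ThmOrientation}
Let $G$ be a $K$-connected graph on $n$ vertices, where
\[
K\geq 2k+C\left(\sqrt{k\ln n}+\ln n\right).
\]
Then $G$ has a $k$-connected orientation.
In fact, a uniformly random orientation of $G$ is $k$-connected with probability at least $1-1/n$.
\end{Thm}

Theorem~\ref{ThmCounting} was applied only to the undirected edges.
This allows almost half of the connectivity to come from arcs whose directions are prescribed.
\begin{Thm}
\label{ThmMixed}
Let $F=(V; E, A)$ be a $K$-connected mixed graph on $n$ vertices such that $(V, E)$ is $(k+m)$-connected, where $C\ln n\leq m\leq k$.
If
\[
K\geq \left(2+C\sqrt{\frac{\ln n}{m}}\right)k,
\]
then a uniformly random orientation of $F$ is $k$-connected with probability at least $1-1/n$.
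\end{Thm}
\begin{proof}
Let $p:=1/2$, $x:=(\ln n)/m\leq 1$, and $r:=K/2-k\geq 500ck\sqrt{x}$.
Then $pm\geq 160c\ln n$, and
\[
\frac{r^2}{2p(1-p)K+r}=\frac{r^2}{k+2r}\geq \min\left\{ \frac{r^2}{2k}, \frac{r}{4}\right\} \geq 125ckx\geq \left(4+\frac{42ck}{m}\right)\ln n,
\]
where the last inequality uses $m\leq k$.
The claim follows from Lemmas~\ref{LemSingleCut} and~\ref{LemReduction}.
\end{proof}

Finally, we show that Frank's necessary condition becomes sufficient when it is strengthened by a factor of about $3/2$.
\begin{Thm}
\label{ThmWeak}
Let $G$ be a weakly $2\ell$-connected graph on $n$ vertices.
If
\[
\ell\geq \frac{3}{2}k+C\varphi(k),
\]
then a uniformly random orientation of $G$ is $k$-connected with probability at least $1-1/n$.
\end{Thm}
\begin{proof}
Let $p:=1/2$, $m:=\ell-k$, and $r:=2\ell/3-k\geq 500c\,\varphi(k)$.
A weakly $2\ell$-connected graph is $\ell$-connected, so $G$ is $(k+m)$-connected.
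Also $pm\geq 160c\ln n$ and $k/(pm)\leq 4$.
By Lemma~\ref{LemReduction}, it suffices to show $\Pr[\mathcal{B}(Y, a, b)]\leq n^{-4-84c}$ for fixed $Y$, $a$, and $b$.

Give capacity one to each edge and capacity two to each vertex other than $a$ and $b$.
By the max-flow min-cut theorem, there are $2\ell$ edge-disjoint paths from $a$ to $b$ such that every other vertex lies on at most two of them.
Choose one edge between $Y$ and $V\setminus Y$ from each path, and give each chosen edge at $a$ or $b$ its own copy of that vertex.
We obtain a bipartite graph $H$ with $2\ell$ edges whose components are paths and even cycles.
Call an edge of $H$ \emph{forward} if it is oriented into $Y$, and let $Z$ be the maximum size of a matching of forward edges in $H$.
Then $\mathcal{B}(Y, a, b)$ implies $Z<k$.

We show that a component with $h$ edges contributes at least $h/3$ to $\mathbb{E}Z$.
Traverse the component, and take the first, third, fifth, \ldots\ edge of each maximal run of consecutive forward edges.
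On a path, the $i$th edge is taken with probability $q_i$, where $q_1=1/2$ and $q_{i+1}=(1-q_i)/2$.
Thus $q_i=\frac{1}{3}+\frac{1}{6}(-\frac{1}{2})^{i-1}$, and $\sum_{i=1}^hq_i\geq h/3$.
On an even cycle, we take $h/2$ edges if all edges are forward, and use the same rule otherwise.
The expected number of edges taken is
\[
h\sum_{j=1}^{h/2}2^{-2j}+2^{-h}\cdot \frac{h}{2}=\frac{h}{3}(1-2^{-h})+2^{-h}\cdot \frac{h}{2}\geq \frac{h}{3}.
\]

Hence $\mathbb{E}Z\geq 2\ell/3=k+r$.
Reversing one edge changes $Z$ by at most one.
By~\eqref{EqMcDiarmid} and~\eqref{EqSlack},
\[
\Pr[Z<k]\leq \exp\left(-\frac{r^2}{\ell}\right)=\exp\left(-\frac{2r^2}{3(k+r)}\right)\leq n^{-160c}\leq n^{-4-84c}. \qedhere
\]
\end{proof}

Thus, under the hypothesis of Theorem~\ref{ThmOrientation}, \ref{ThmMixed}, or~\ref{ThmWeak}, the following algorithm finds a $k$-connected orientation.

\medskip
\noindent \textbf{Algorithm} \textsc{Connected Orientation}

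\begin{description}
\item[Step 1] Orient each undirected edge independently and uniformly at random.
\item[Step 2] Test by maximum flow computations whether the resulting directed graph is $k$-connected.
If so, output it.
Otherwise, return to Step~1.
\end{description}
The expected number of iterations is at most two, so the expected running time is polynomial.
The families of Theorem~\ref{ThmCounting} appear only in the analysis and need not be constructed.

If $\ell$ is the largest connectivity of an orientation of a graph $G$, then $G$ is weakly $2\ell$-connected.
Hence Theorem~\ref{ThmWeak} shows that a random orientation reaches $2\ell/3-O(\sqrt{\ell\log n}+\log n)$ with high probability, although computing $\ell$ is NP-hard.

\section{Concluding Remarks}
Theorem~\ref{ThmSampling} also gives a packing theorem.
Let $G$ be $K$-connected, and let $k_1, \ldots , k_h$ be positive integers with $K\geq \sum_{i=1}^h(k_i+C\varphi(k_i))$.
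Give each edge at most one color, independently of the other edges, using color $i$ with probability $(k_i+C\varphi(k_i))/K$.
Since $h<n$, with positive probability the $i$th color class is a $k_i$-connected spanning subgraph for every $i$.
Counting the edges at a vertex of a $K$-regular graph shows that the term $\sum_ik_i$ cannot be lowered.
In particular, every $(k+O(\sqrt{k\log n}+\log n))$-connected graph has a spanning tree whose edges can be deleted so that the rest is $k$-connected.
When $k/\log n\to \infty$, this is asymptotically optimal for a problem of Kriesell, for which~\cite{GJKV2025,BBY2026} give quadratic bounds.

The error term of Theorem~\ref{ThmOrientation} has the right order for uniformly random orientations.
Indeed, a $K$-regular graph with $\ln n\leq K\leq \sqrt{n}$ has at least $\sqrt{n}/2$ pairwise nonadjacent vertices.
Their in-degrees are independent binomial variables, so with high probability one of them is at most $K/2-\Omega(\sqrt{K\log n})$.
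A proof of the exact conjecture therefore has to correlate the directions of the edges, and so does a proof of the bound $(2+o(1))k$ for unrestricted $n$.

Jackson and Thomassen conjectured more generally that every $2k$-connected mixed graph has a $k$-connected orientation (see~\cite{BW2026} for the equivalent form for directed graphs).
Theorem~\ref{ThmMixed} confirms this asymptotically when the connectivity of the undirected part exceeds $k$ by an amount growing faster than $\log n$.
We need that assumption in order to apply Theorem~\ref{ThmCounting}, and we do not know how to obtain the constant $2$ without it.

\end{document}
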